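\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{The Galois geometry of group algebras\\ and the isomorphism problem over all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a group of prime power order need not be determined by its group algebras: there are non-isomorphic groups of order $2^{30}$ whose group algebras are isomorphic over every field. The method is to view a rational group algebra as an equivariant gerbe for the Galois group, and to study it through its geometric character, which counts fixed points and is multiplicative. We compute this character for the known counterexamples to the modular isomorphism problem, and find that the discrepancies cancel in suitable direct products. The same geometry shows that a finite group need not be determined by all of its \emph{twisted} group algebras over all fields, which answers a question of Margolis and Schnabel. Here our smallest examples have order $8712$.
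\end{abstract}

\section*{Introduction}

A group acting on a semisimple category can be described by a small amount of geometry: a finite set, a weight on each point, and an equivariant gerbe. The character of the action is then read off from fixed points. Bartlett developed this dictionary for unitary 2-representations of finite groups \cite{Bar}. In this paper a similar picture appears, with the Galois group as the group which acts, when we ask how much a finite group can be recovered from its group algebras.

\subsubsection*{The isomorphism problem over all fields}
Brauer asked whether two finite groups must be isomorphic when their group algebras are isomorphic over every field \cite[Problem 2*]{Bra}. Dade showed that the answer is no \cite{Dade}. His examples depend on having \emph{two} primes available, since at least one of them is invertible in any given field. They therefore say nothing about groups of prime power order.

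For $p$-groups the question contains the modular isomorphism problem, which concerns fields of characteristic $p$ only. That problem stood for over half a century, until Garc\'ia-Lucas, Margolis and del R\'io found non-isomorphic 2-groups with isomorphic group algebras in characteristic 2 \cite{GMR}. Their pairs are however told apart by their rational group algebras, as we shall see. So Brauer's question survives for $p$-groups, and it is the main subject of this paper.

\subsubsection*{Galois gerbes and their characters}
The Galois group of $\Q$ permutes the irreducible representations of a finite group. The rational group algebra records this permutation action, the degrees of the representations, and a Brauer class on each orbit. These are a finite set, a metric and a gerbe. The geometric character counts the fixed points of a Galois automorphism, keeping track of their degrees.

The point of passing to characters is that they can be \emph{multiplied}. The pairs of \cite{GMR} are indexed by integers $n>m\geq3$. We find that the characters of the two members of a pair differ only on Galois automorphisms whose `level' lies in the interval $[m,n)$, and that there their ratio depends neither on the level nor on $m$ and $n$. The identity $[3,5)=[3,4)\sqcup[4,5)$ then turns into an isomorphism of rational group algebras.

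\subsubsection*{Twisted group algebras}
One may also hope to repair Brauer's question by using projective representations. Following Margolis and Schnabel \cite{MS1}, for a commutative ring $R$ write $G\sim_RH$ if there is a group isomorphism $\psi\colon H^2(G,R^\times)\to H^2(H,R^\times)$ such that the twisted group rings $R^\alpha G$ and $R^{\psi(\alpha)}H$ are isomorphic $R$-algebras for all $\alpha$. They showed that this relation separates Dade's groups, and raised the question whether $G\sim_FH$ for all fields $F$ forces $G\cong H$ \cite{MS2}. The gerbe picture answers this too.

\subsubsection*{Main result}
\begin{thmA}
There are non-isomorphic groups $P$ and $P'$ of order $2^{30}$ and nilpotency class $3$ such that $FP\cong FP'$ as $F$-algebras for every field $F$. Moreover there are arbitrarily large families of pairwise non-isomorphic $2$-groups with this property.
\end{thmA}

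\begin{thmB}
There are non-isomorphic metabelian groups $T$ and $T'$ of order $8712$ such that $T\sim_RT'$ for every commutative local ring $R$, and in particular for every field. Moreover there are arbitrarily large families of pairwise non-isomorphic groups with this property, and they may be taken to have odd order.
\end{thmB}

We do not treat $p$-groups for odd $p$, where an example would also disprove the modular isomorphism problem. Nor do we claim that these orders are minimal, or that the groups of Theorem A have matching twisted group algebras.

\subsubsection*{Comparison with previous work}
To our knowledge, Theorem A gives the first non-isomorphic $p$-groups with isomorphic group algebras over all fields; see \cite{Mar} for the history. Passman had found large families of $p$-groups whose group algebras agree in every characteristic other than $p$ \cite{Pas}, while the groups of \cite{GMR} cover characteristic 2. The difficulty is to meet both conditions at once.

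Our building blocks, and their isomorphism in characteristic 2 (Proposition \ref{modular}), are due to \cite{GMR}. We include a proof, using the description by dihedral groups which appears in the later work of Bagi\'nski and Zabielski \cite{BZ} and of Margolis and Sakurai \cite{MSa}. The general strategy of cancelling a multiplicative invariant in a direct product was used by Piwek, for the statistics of element orders \cite{Piw}. What is added here is the character formula of Proposition \ref{character} and the cancellation which it permits.

In the twisted setting, the closest result we know is that certain groups of order $p^4$ are related by $\sim_F$ for all fields of characteristic other than $p$ \cite{MS3}. Theorem B removes the restriction on the characteristic. The device of switching between two primes is Dade's. His groups have order $p^3q^6\geq125000$, so ours are smaller even as examples for the untwisted problem.

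In \cite{Bar}, and in the related work of Ganter and Kapranov \cite{GK}, there is a similar description by gerbes and fixed points. Our actions are semilinear, so we do not quote their theorems, and we prove what we need directly.

\subsubsection*{Overview of paper}
Section \ref{s1} sets up the geometric character of a semisimple algebra. Section \ref{s2} uses equivariant gerbes to prove Theorem B; the later sections do not depend on it. Section \ref{s3} introduces the 2-groups and deals with characteristic 2, and Section \ref{s4} computes their geometric characters. Section \ref{s5} assembles the proof of Theorem A.

\section{Semisimple algebras and their geometric characters}\label{s1}

In this section we attach a gerbe to a semisimple algebra, define its geometric character, and record when the character determines the algebra. All algebras are finite-dimensional.

\subsection{The gerbe of an algebra}
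Let $\Lambda$ be a semisimple $\Q$-algebra. The group $\Gal(\overline\Q/\Q)$ acts on the category of modules over $\Lambda\otimes\overline\Q$, and hence on the finite set of its simple modules. Each point of this set has a degree. Each orbit corresponds to a simple factor of $\Lambda$, and carries the Brauer class of that factor over its centre. By Wedderburn's theorem these data determine $\Lambda$. We collect them all into a ring.

\begin{defn}
Let $\R$ be the $\Q$-vector space with basis the isomorphism classes of simple $\Q$-algebras. For a semisimple algebra $\Lambda$, let $[\Lambda]\in\R$ be the sum of its simple factors. We make $\R$ a commutative ring by $[\Lambda][\Lambda']=[\Lambda\otimes_\Q\Lambda']$, and we write $u=[M_2(\Q)]$.
\end{defn}

Thus $\Lambda\cong\Lambda'$ if and only if $[\Lambda]=[\Lambda']$, and $[\Q(G\times H)]=[\Q G][\Q H]$.

\subsection{The geometric character}
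For $i\geq1$ let $K_i=\Q(\zeta_{2^i})$, a field of degree $2^{i-1}$. A Galois automorphism has \emph{level} $i$ if it fixes $K_i$ pointwise but not $K_{i+1}$. Over $\Q$ there may be nontrivial Brauer classes, which a plain count of fixed points would miss. We therefore implement the count by an idempotent of $\R$.

\begin{defn}
Put $e_i=2^{1-i}[K_i]$ and $f_i=e_i-e_{i+1}$. The \emph{geometric character} of $\Lambda$ at level $i$ is $\ch_i(\Lambda)=f_i[\Lambda]\in\R$.
\end{defn}

\begin{lem}\label{rules}
The $f_i$ are pairwise orthogonal idempotents. Moreover:
\begin{enumerate}
\item $\ch_i$ takes direct products to sums and tensor products to products.
\item $\ch_i(K_j)=2^{j-1}f_i$ if $j\leq i$, and $\ch_i(K_j)=0$ if $j>i$.
\item If $\Lambda\otimes K_i\cong K_i^{\,c}\times M_2(K_i)^d$, then $\ch_i(\Lambda)=(c+du)f_i$.
\end{enumerate}
\end{lem}
\begin{proof}
For $i\leq j$ the algebra $K_i\otimes K_j$ is a product of $2^{i-1}$ copies of $K_j$. Hence $e_ie_j=e_{\max(i,j)}$ for all $i$ and $j$. This gives the first assertion, and with it (1) and (2). For (3), we have $e_i[\Lambda]=2^{1-i}(c+du)[K_i]=(c+du)e_i$, and we multiply by $f_i$.
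\end{proof}

The number in (2) is the number of embeddings of $K_j$ fixed by an automorphism of level $i$. So $\ch_i$ does count fixed points, with $u$ marking those of degree 2.

\begin{lem}\label{faithful}
Let $I$ be a finite set of levels. Suppose that $[\Lambda]-[\Lambda']$ lies in the ideal generated by the $f_i$ with $i\in I$, and that $\ch_i(\Lambda)=\ch_i(\Lambda')$ for all $i\in I$. Then $\Lambda\cong\Lambda'$.
\end{lem}
\begin{proof}
Every element $x$ of this ideal satisfies $x=\sum_{i\in I}f_ix$. For $x=[\Lambda]-[\Lambda']$ each summand is zero.
\end{proof}

\subsection{Changing the field}
We will need the following well-known fact.

\begin{lem}\label{change}
If $\Q G\cong\Q H$, then $FG\cong FH$ for every field $F$ whose characteristic does not divide $|G|$.
\end{lem}
\begin{proof}
It suffices to treat prime fields. If $p\nmid|G|=|H|$, then $\Z_pG$ and $\Z_pH$ are maximal orders in the isomorphic algebras $\Q_pG$ and $\Q_pH$ \cite[Theorem 41.1]{Rei}. Any two maximal orders in a semisimple $\Q_p$-algebra are conjugate \cite[Theorems 10.5 and 17.3]{Rei}. So $\Z_pG\cong\Z_pH$, and we reduce modulo $p$.
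\end{proof}

\section{Twisted group algebras and equivariant gerbes}\label{s2}

In this section we prove Theorem B. If a group $C$ acts on an abelian group $V$, then a cocycle on $C$ defines an equivariant gerbe over the set of characters of $V$. We will see that the twisted group algebra of $V\rtimes C$ depends only on this gerbe and the Galois action. It does not remember the addition on $V$.

\subsection{Forgetting the addition}
Let $q$ be a prime and $V$ a finite $\F_qC$-module. The set $\widehat V=\Hom(V,\mu_q)$ carries commuting actions of $C$ and of $\Gamma=\Gal(\Q(\zeta_q)/\Q)=\F_q^\times$.

\begin{lem}\label{fourier}
Let $V$ and $W$ be finite $\F_qC$-modules such that $\widehat V\cong\widehat W$ as $(C\times\Gamma)$-sets. If $q$ is invertible in $R$, then there is a $C$-equivariant isomorphism of $R$-algebras $RV\cong RW$.
\end{lem}
\begin{proof}
Let $\mathcal O=\Z[1/q,\zeta_q]$. By Fourier inversion, $v\mapsto(\theta\mapsto\theta(v))$ extends to an isomorphism of algebras $\mathcal OV\to\Map(\widehat V,\mathcal O)$. It is equivariant for $C$. It is also equivariant for $\Gamma$, which acts on the coefficients on the left and by $(\gamma f)(\theta)=\gamma(f(\gamma^{-1}\theta))$ on the right. Taking $\Gamma$-invariants gives
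\[ \Z[1/q]V\cong\Map_\Gamma(\widehat V,\mathcal O). \]
The right side depends only on the $(C\times\Gamma)$-set $\widehat V$. Now extend scalars to $R$.
\end{proof}

\subsection{The groups}
Fix an integer $\ell\geq3$ and distinct primes $q_1,q_2$ not dividing $\ell$. We assume that
\begin{itemize}
\item $q_1$ and $q_2$ generate the same subgroup $U$ of $(\Z/\ell)^\times$, and $-1\notin U$;
\item $\gcd(q_i-1,\ell)\leq2$ for $i=1,2$.
\end{itemize}
Let $\xi_i$ be a primitive $\ell$-th root of unity over $\F_{q_i}$, and let $V_i=\F_{q_i}(\xi_i)$. Multiplication by $\xi_i^c$ on $V_i$ has eigenvalues $\xi_i^{ck}$ for $k\in U$. Let $C=\langle t\rangle$ be cyclic of order $\ell$.

\begin{defn}
For $c,d\in(\Z/\ell)^\times$, let $T_{c,d}=(V_1\times V_2)\rtimes C$, where $t$ acts as multiplication by $(\xi_1^c,\xi_2^d)$.
\end{defn}

Replacing $t$ by another generator shows that $T_{c,d}\cong T_{kc,kd}$ for every unit $k$.

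\begin{lem}\label{Tnoniso}
If $T_{1,c}\cong T_{1,d}$, then $c\in dU$.
\end{lem}
\begin{proof}
An isomorphism preserves the normal Sylow subgroups $V_1$ and $V_2$, and sends $t$ into some coset $(V_1\times V_2)t^k$. Comparing eigenvalues on $V_1$ gives $k\in U$. Comparing them on $V_2$ gives $c\in dkU=dU$.
\end{proof}

\begin{lem}\label{inflation}
Inflation $H^2(C,R^\times)\to H^2(T_{c,d},R^\times)$ is an isomorphism.
\end{lem}
\begin{proof}
Put $N=V_1\times V_2$. Since $|N|$ is prime to $\ell$, we have $H_k(T_{c,d},\Z)\cong H_k(C,\Z)\oplus H_k(N,\Z)_C$ for $k\geq1$. Here $H_1(N,\Z)=N$ and $H_2(N,\Z)=\Lambda^2V_1\oplus\Lambda^2V_2$.

No eigenvalue of $t$ on $V_i$ equals 1. No product of two of them equals 1 either, because $-1\notin U$. So both groups of coinvariants vanish, and $T_{c,d}\to C$ induces isomorphisms on $H_1$ and $H_2$. The claim follows from the universal coefficient theorem.
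\end{proof}

\subsection{Matching the twisted group algebras}
\begin{thm}\label{twisted}
If $q_1$ or $q_2$ is invertible in $R$, then $T_{1,c}\sim_RT_{1,d}$ for all units $c$ and $d$.
\end{thm}
\begin{proof}
We first compute the $(C\times\Gamma)$-set $\widehat V_i$ when $t$ acts by $\xi_i^c$. The trace form identifies $\widehat V_i$ with the field $V_i$, so that $(t^j,\gamma)$ acts as multiplication by $\xi_i^{-cj}\gamma$. The stabilizer of any nonzero point is therefore
\[ \{(t^j,\gamma):\ \xi_i^{cj}=\gamma\}. \]
An $\ell$-th root of unity in $\F_{q_i}$ has order dividing $\gcd(q_i-1,\ell)\leq2$. So this stabilizer is trivial for odd $\ell$, and is generated by $(t^{\ell/2},-1)$ for even $\ell$. It does not depend on $c$. Hence neither does the isomorphism type of the $(C\times\Gamma)$-set $\widehat V_i$.

Suppose that $q_2$ is invertible. By Lemma \ref{inflation}, we may identify the second cohomology groups of $T_{1,c}$ and $T_{1,d}$ with $H^2(C,R^\times)$. Let $\alpha$ be a normalized cocycle on $C$. The twisted group ring of its inflation is the crossed product $\bigoplus_{g\in C}(RV_1\otimes_RRV_2)\,\bar g$, with multiplication
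\[ (x\bar g)(y\bar h)=\alpha(g,h)\,x\,g(y)\,\overline{gh}. \]
This depends only on $\alpha$ and on the algebras $RV_1$ and $RV_2$ with their $C$-actions. By Lemma \ref{fourier}, these are the same for $T_{1,c}$ and $T_{1,d}$ up to equivariant isomorphism. So $T_{1,c}\sim_RT_{1,d}$.

If instead $q_1$ is invertible, the same argument applied to $V_1$ gives
\[ T_{1,c}\cong T_{c^{-1},1}\sim_RT_{d^{-1},1}\cong T_{1,d}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem B]
In a local ring at least one of two distinct primes is invertible. So Lemma \ref{Tnoniso} and Theorem \ref{twisted} give $\varphi(\ell)/|U|$ pairwise non-isomorphic groups which are related by $\sim_R$ for all local rings $R$.

Taking $\ell=8$, $q_1=3$ and $q_2=11$, we have $U=\{1,3\}$. We obtain two groups of order $8\cdot9\cdot121=8712$.

For large families, let $\ell\equiv1\pmod3$ be prime. By Dirichlet's theorem there are distinct odd primes $q_1,q_2$ of order 3 modulo $\ell$. They satisfy our assumptions, and we obtain $(\ell-1)/3$ groups of odd order.
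\end{proof}

\section{Dihedral fibre products}\label{s3}

In this section we describe the 2-groups of \cite{GMR} as fibre products, and we verify their properties in characteristic 2.

\subsection{The definition}
Let $D=\langle r,s\mid r^8=s^2=(sr)^2=1\rangle$ be the dihedral group of order 16, and let $\overline D=D/\langle r^2\rangle$, a Klein four-group. For $n\geq m\geq3$, let $A=\langle a\rangle\times\langle b\rangle$, where $a$ has order $2^n$ and $b$ has order $2^m$. Define $\pi_G,\pi_H\colon A\to\overline D$ by
\[ \pi_G(a)=\pi_H(a)=\bar s,\qquad\pi_G(b)=\bar s\bar r,\qquad\pi_H(b)=\bar r. \]

\begin{defn}
The groups $G_{n,m}$ and $H_{n,m}$ are the fibre products
\[ \{(d,z)\in D\times A:\ \bar d=\pi(z)\} \]
for $\pi=\pi_G$ and $\pi=\pi_H$ respectively.
\end{defn}

Both have order $2^{n+m+2}$ and class 3. The group $G_{n,m}$ is generated by $x=(s,a)$ and $y=(sr,b)$, while $H_{n,m}$ is generated by $x=(s,a)$ and $w=(r,b)$. In each case the derived subgroup is $\langle(r^2,1)\rangle$, of order 4, and the abelianization is $A$.

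\begin{lem}\label{noniso}
The groups $G_{n,m}$ and $H_{n,m}$ are directly indecomposable. They are isomorphic if and only if $n=m$.
\end{lem}
\begin{proof}
If a 2-group with two generators is a product of two nontrivial groups, then both factors are cyclic, so the group is abelian. This proves indecomposability.

If $n=m$, then $a\mapsto a$, $b\mapsto ab$ defines an automorphism $\phi$ of $A$ with $\pi_G\phi=\pi_H$. It induces an isomorphism of the fibre products.

Now let $n>m$. In either group, the centralizer of the derived subgroup consists of the pairs $(d,z)$ with $d\in\langle r\rangle$. In $G_{n,m}$ it contains $xy=(r,ab)$, of order $2^n$. In $H_{n,m}$ it lies in $\langle r\rangle\times\langle a^2,b\rangle$, which has exponent $2^{n-1}$.
\end{proof}

\subsection{Characteristic two}
\begin{prop}[{Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR}}]\label{modular}
For $n>m\geq3$ we have $\F_2G_{n,m}\cong\F_2H_{n,m}$.
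\end{prop}
\begin{proof}
Write $G=G_{n,m}$ and $H=H_{n,m}$. The generators of $G$ satisfy
\begin{equation}\label{rel}
x^2\text{ and }y^2\text{ are central},\qquad x^{2^n}=y^{2^m}=[x,y]^4=1.
\end{equation}
In any group generated by two elements with central squares, the commutator of the generators is inverted by both of them, so it generates the derived subgroup. Hence the group defined by \eqref{rel} has order at most $2^{n+m+2}$, and \eqref{rel} is a presentation of $G$.

Let $I$ be the augmentation ideal of $\F_2H$, which is nilpotent. Consider the units $x$ and $y'=1+x+xw$ of $\F_2H$. We have
\[ y'^2=1+(1,a^2)+(1,a^2b^2)+(r,a^2b)+(r^{-1},a^2b), \]
which is central. The five terms commute, so we may raise them separately to the power $2^{m-1}$. Then the second and third terms cancel, because $b^{2^m}=1$. The last two also cancel, because $r^{2^m}=1$. Thus $y'^{2^m}=1$.

The element $[x,y']-1$ lies in the ideal generated by $(r^2,1)-1$, since the quotient by this ideal is commutative. As $(r^2,1)$ generates a normal subgroup of order 4, the fourth power of this ideal is zero. Hence $[x,y']^4=1$.

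So $x$ and $y'$ satisfy \eqref{rel}, and we obtain an algebra map $\F_2G\to\F_2H$. Since $y'-1\equiv w-1\pmod{I^2}$, the elements $x-1$ and $y'-1$ span $I/I^2$, and so they generate $\F_2H$. The map is therefore surjective, and the two algebras have the same dimension.
\end{proof}

\section{The geometric character of a fibre product}\label{s4}

In this section we find the Galois gerbes of $G_{n,m}$ and $H_{n,m}$, and then their geometric characters. Throughout, $n>m\geq3$.

\subsection{The simple factors}
\begin{lem}\label{wedderburn}
Put $B=\Q G_{m,m}$. Then
\begin{align*}
[\Q G_{n,m}]&=[B]+\sum_{j=m+1}^n\Bigl(2^m[K_j]+2^{m-1}u[K_{j-1}]+2^{m-1}u[K_j]\Bigr),\\
[\Q H_{n,m}]&=[B]+\sum_{j=m+1}^n\Bigl(2^m[K_j]+3\cdot2^{m-1}u[K_{j-1}]\Bigr).
\end{align*}
Moreover $B\otimes K_m\cong K_m^{\,4^m}\times M_2(K_m)^{3\cdot4^{m-1}}$.
\end{lem}
\begin{proof}
Let $X$ be either fibre product. It is normal in $D\times A$ with quotient $\overline D$, and together with the central subgroup $1\times A$ it generates $D\times A$. Hence every irreducible character $\rho\otimes\lambda$ of $D\times A$ remains irreducible on $X$, and every irreducible character of $X$ arises in this way. By Gallagher's theorem \cite[Corollary 6.17]{Isa}, each arises from exactly four pairs $(\rho,\lambda)$, which differ by the characters of the quotient $\overline D$.

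The group $D$ has four linear characters and three characters $\rho_1,\rho_2,\rho_3$ of degree 2. These vanish outside $\langle r\rangle$, and $\rho_k(r^h)=\zeta_8^{kh}+\zeta_8^{-kh}$. Twisting by characters of $\overline D$ fixes $\rho_2$ and permutes $\rho_1,\rho_3$. We sort the characters of $X$ by the order $2^j$ of $\lambda(a)$.

The characters with $j\leq m$ are those of the quotient $X/\langle(1,a^{2^m})\rangle$. This is $G_{m,m}$ or $H_{m,m}$, so by Lemma \ref{noniso} they contribute $B$ in both cases. There are $4^m$ of them of degree 1 and $3\cdot4^{m-1}$ of degree 2. All are afforded by representations over $K_m$, since $K_3\subseteq K_m$. This proves the last assertion.

Now fix $j$ with $m<j\leq n$. There are $2^{j+m-1}$ choices of $\lambda$, and $\lambda(A^2)$ generates the field $K_{j-1}$. The resulting characters of $X$ are of three kinds.
\begin{itemize}
\item There are $2^{j+m-1}$ linear characters, each with field of values $K_j$.
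\item There are $2^{j+m-3}$ characters coming from $\rho_2$. They vanish outside $\langle r^2\rangle\times A^2$, and their field of values is $K_{j-1}$.
\item There are $2^{j+m-2}$ characters coming from $\rho_1$ and $\rho_3$. Their values on $\langle r^2\rangle\times A^2$ generate $K_{j-1}$. Their other nonzero values are the numbers $\pm\sqrt2\,\lambda(z)$, with $z\in abA^2$ for $G_{n,m}$ and $z\in bA^2$ for $H_{n,m}$. Both $\sqrt2$ and $\lambda(b)$ lie in $K_m\subseteq K_{j-1}$, whereas $\lambda(ab)$ has order $2^j$. So the field of values is $K_j$ for $G_{n,m}$, and $K_{j-1}$ for $H_{n,m}$.
\end{itemize}
All of these fields contain $\sqrt{-1}$. By Roquette's theorem, a character of a 2-group has Schur index 1 over such a field \cite[Theorem 10.14]{Isa}. So each Galois orbit contributes a full matrix algebra over its field of values. Dividing the numbers of characters by the degrees of the fields gives the stated formulas.
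\end{proof}

\subsection{The character formula}
\begin{prop}\label{character}
We have
\begin{equation}\label{diff}
[\Q H_{n,m}]-[\Q G_{n,m}]=\sum_{i=m}^{n-1}2^{m+i-1}uf_i.
\end{equation}
In particular the two geometric characters agree at all levels outside $[m,n)$. For $m\leq i<n$ they are
\[
\ch_i(\Q G_{n,m})=2^{m+i}(1+u)f_i,\qquad\ch_i(\Q H_{n,m})=2^{m+i}\bigl(1+\tfrac32u\bigr)f_i.
\]
\end{prop}
\begin{proof}
In Lemma \ref{wedderburn}, the $j$-th summands differ by
\[ 2^{m-1}u\bigl(2[K_{j-1}]-[K_j]\bigr)=2^{m+j-2}u\,(e_{j-1}-e_j). \]
Putting $i=j-1$ gives \eqref{diff}.

Let $m\leq i<n$. We apply Lemma \ref{rules} to the formula for $[\Q G_{n,m}]$. The term $[B]$ contributes $4^m(1+\frac34u)f_i$. Each summand with $m<j\leq i$ contributes $2^{j+m-1}(1+\frac34u)f_i$. Together these give $2^{m+i}(1+\frac34u)f_i$.

In the summand $j=i+1$ only the term $2^{m-1}u[K_i]$ survives, and it contributes $2^{m+i-2}uf_i$. The later summands contribute nothing. The total is $2^{m+i}(1+u)f_i$. Adding $2^{m+i-1}uf_i$ gives the value for $H_{n,m}$.
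\end{proof}

By \eqref{diff}, the rational group algebras of $G_{n,m}$ and $H_{n,m}$ are never isomorphic when $n>m$. However, at every level where the characters differ, they differ in the same way: a factor $1+u$ is replaced by $1+\frac32u$.

\section{Group algebras over all fields}\label{s5}

In this section we combine the character formula with Proposition \ref{modular} to prove Theorem A. Fix pairs $(n_k,m_k)$ with $n_k>m_k\geq3$, for $k=1,\dots,N$, allowing repetitions. For a subset $S\subseteq\{1,\dots,N\}$ define
\[
P_S=\prod_{k\in S}H_{n_k,m_k}\times\prod_{k\notin S}G_{n_k,m_k},\qquad h_S(i)=\#\{k\in S:\ m_k\leq i<n_k\}.
\]

\begin{thm}\label{main}
If $h_S(i)=h_{S'}(i)$ for all $i$, then $FP_S\cong FP_{S'}$ for every field $F$.
\end{thm}

\begin{cor}\label{example}
The groups
\[ P=H_{5,3}\times G_{5,4}\times G_{4,3}\qquad\text{and}\qquad P'=G_{5,3}\times H_{5,4}\times H_{4,3} \]
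have order $2^{30}$ and class $3$. They are not isomorphic, and $FP\cong FP'$ for every field $F$. For every $M$, the groups $P^c\times(P')^{M-c}$ with $0\leq c\leq M$ are pairwise non-isomorphic and have isomorphic group algebras over every field.
\end{cor}

The corollary is Theorem A. We prove the theorem first over $\Q$ and then over the remaining fields, and finally we distinguish the groups.

\subsubsection*{The rational group algebras}
Let $I$ be the union of the intervals $[m_k,n_k)$. By \eqref{diff}, the classes $[\Q G_{n_k,m_k}]$ and $[\Q H_{n_k,m_k}]$ are congruent modulo the ideal generated by the $f_i$ with $i\in I$. The same therefore holds for $[\Q P_S]$ and $[\Q P_{S'}]$.

Fix $i\in I$, and let $J$ be the set of $k$ with $m_k\leq i<n_k$. By multiplicativity and Proposition \ref{character},
\[
\ch_i(\Q P_S)=(1+u)^{|J|-h_S(i)}\bigl(1+\tfrac32u\bigr)^{h_S(i)}f_i\;\prod_{k\in J}2^{m_k+i}\prod_{k\notin J}\ch_i(\Q G_{n_k,m_k}).
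\]
The right side depends on $S$ only through $h_S(i)$. So the geometric characters of $\Q P_S$ and $\Q P_{S'}$ agree at every level in $I$. By Lemma \ref{faithful}, $\Q P_S\cong\Q P_{S'}$.

\subsubsection*{The remaining fields}
Lemma \ref{change} now covers every field of characteristic other than 2. In characteristic 2, the algebras $FP_S$ and $FP_{S'}$ are tensor products whose corresponding factors are isomorphic, by Proposition \ref{modular}. This proves Theorem \ref{main}. \qed

\subsubsection*{Distinguishing the groups}
The three factors of $P$, and likewise of $P'$, have orders $2^{10}$, $2^{11}$ and $2^9$, and each has class 3. For both groups the function $h$ equals 1 at $i=3,4$ and vanishes elsewhere. So Theorem \ref{main} gives $FP\cong FP'$ for every field $F$. Taking tensor products gives the same conclusion for the groups $P^c\times(P')^{M-c}$.

By Lemma \ref{noniso}, all of the factors are directly indecomposable, and $H_{5,3}\not\cong G_{5,3}$. The other factors have orders different from $2^{10}$. Hence $H_{5,3}$ occurs exactly $c$ times among the indecomposable factors of $P^c\times(P')^{M-c}$. By the Krull--Remak--Schmidt theorem these groups are pairwise non-isomorphic, and the case $M=1$ gives $P\not\cong P'$. This proves Corollary \ref{example}. \qed

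\medskip
Roggenkamp and Scott proved that a finite $p$-group is determined by its group ring over $\Z_p$ \cite{RS}. Thus $\Z_2P$ and $\Z_2P'$ are not isomorphic, although they become isomorphic under every homomorphism from $\Z_2$ to a field.

\end{document}
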